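# Which simple Lie algebras occur in Airy structures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Borot, Chekhov and Orantin began the classification of quantum Airy structures on semisimple Lie algebras. Hadasz and Ruba then showed that the only simple Lie algebras supporting one are $\mathfrak{sl}_2$, $\mathfrak{sp}_4$ and $\mathfrak{sp}_{10}$. We determine the simple factors that occur in the semisimple case. Every classical simple Lie algebra, as well as $\mathfrak g_2$, is a factor of a semisimple Lie algebra supporting an indecomposable Airy structure. On the other hand, a finite-dimensional Lie algebra with an ideal $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak e_8$ supports no Airy structure. The method also shows that a reductive group with an exceptional simple factor has no étale module, which answers a question of Burde, Globke and Minchenko.

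## 1 Introduction

### 1.1 From simple to semisimple Lie algebras

We work over $\mathbb C$ and in finite dimension. A *quantum Airy structure* [KS] on a Lie algebra $\mathfrak g$ with structure constants $f_{ij}^k$ is a family of operators in $\dim\mathfrak g$ variables
$$
L_i=\hbar\partial_i-\tfrac12A^i_{ab}x_ax_b-\hbar B^i_{ab}x_a\partial_b-\tfrac{\hbar^2}{2}C^i_{ab}\partial_a\partial_b-\hbar D^i,\qquad [L_i,L_j]=\hbar f_{ij}^aL_a .
$$
These families are the initial data of topological recursion. Their defining relations are overdetermined, so it is not clear which $\mathfrak g$ can occur.

Andersen, Borot, Chekhov and Orantin found an example on $\mathfrak{sl}_2$ and excluded many simple Lie algebras [ABCO, Section 6]. They posed the semisimple classification as an open problem. Hadasz and Ruba [HR] settled the simple case: there are two Airy structures on each of $\mathfrak{sl}_2,\mathfrak{sp}_4,\mathfrak{sp}_{10}$, and no others. They also constructed indecomposable examples on non-simple algebras, and left the semisimple classification open.

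For a fixed semisimple $\mathfrak g$, only finitely many modules need to be examined. If we fix just one simple factor, the other factors are arbitrary and there is no such bound. Our main result decides this question for every simple factor.

**Theorem 1.1.** *For a simple Lie algebra $\mathfrak s$, the following are equivalent.*

1. *$\mathfrak s$ is an ideal of a Lie algebra supporting a quantum Airy structure.*
2. *$\mathfrak s$ is a factor of a semisimple Lie algebra supporting an indecomposable quantum Airy structure.*
3. *$\mathfrak s$ is of type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$.*

Taking products of Airy structures gives the following.

**Corollary 1.2.** *Let $\mathfrak s$ be semisimple. There is a Lie algebra $\mathfrak h$ such that $\mathfrak s\oplus\mathfrak h$ supports a quantum Airy structure if and only if $\mathfrak s$ has no factor $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$. In that case $\mathfrak h$ can be chosen semisimple.*

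### 1.2 Outline

Section 2 recalls the symplectic description of Airy structures. Section 3 proves (3)⇒(2) by explicit constructions. The implication (2)⇒(1) is trivial.

The proof of (1)⇒(3) has two parts. Section 4 eliminates the unknown complement of $\mathfrak s$, leaving three modules to consider. Section 5 excludes these three.

In Section 6 we show that every semisimple Lie algebra, including $\mathfrak e_8$, occurs as a *Levi factor*, so the word "ideal" in Theorem 1.1 is essential. We also treat étale modules there. Section 7 lists some remaining problems.

### 1.3 List of Airy structures

The structures of Section 3 come from the following symplectic modules $W$.

- For $n\ge2$: $\ \mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_n\oplus\mathfrak{sl}_{n+1}$ and
$$W=S^3\mathbb C^2\oplus T^*\big(\mathbb C^2\otimes{\rm Hom}(\mathbb C^n,\mathbb C^{n+1})\big).$$
- For $m\ge3$: $\ \mathfrak g=(\mathfrak{sp}_2\oplus\mathfrak{so}_3\oplus\mathfrak{sp}_4\oplus\cdots\oplus\mathfrak{sp}_{2m})\oplus\mathfrak{so}_m\oplus\mathfrak{so}_{m+1}$ and
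$$W=\bigoplus_{j=1}^{2m}\mathbb C^j\otimes\mathbb C^{j+1},\qquad \mathbb C^{2m+1}=\mathbb C^m\oplus\mathbb C^{m+1}.$$
- $\mathfrak g=\mathfrak g_2\oplus\mathfrak{sp}_6\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and
$$W=(7,6,1,1)\oplus(1,6,3,1)\oplus(1,6,1,3)\oplus(1,1,4,1).$$

### 1.4 Comments

Theorem 1.1 classifies the possible simple factors, not the Airy structures themselves. Its proof does not use the classification in [HR]. We claim no novelty for low-rank members of our families, which may overlap with examples there.

Several ingredients are borrowed.

- The chain in Section 3.2 is the Kraft–Procesi construction of the nilpotent cone [KP], combined with a split symmetric pair as in [KR]. Chains with the same dimensions appear in the étale modules of [BGM].
- Lemma 4.3 uses the stability of semisimple subalgebras [PR]. Lemma 5.2 is an infinitesimal form of Luna's slice theorem [L].
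- The pairs in Lemma 5.4 are known in physics as a Higgsing chain of six-dimensional gauge theories [BIK]. We need a statement covering non-closed orbits too, and prove it directly. The trace identity in that proof is a form of anomaly matching, and is close to the spectral identity of [HR].

We use standard tables of dimensions, Dynkin indices and branching rules [MP].

## 2 Airy structures and regular zeros

An *Airy datum* [HR] on $\mathfrak g$ consists of:

- a symplectic affine space $W$ of dimension $2\dim\mathfrak g$;
- a homomorphism $X\mapsto\ell_X$ from $\mathfrak g$ to the Poisson algebra of polynomials of degree at most $2$ on $W$;
- a point $\Omega\in W$ at which all $\ell_X$ vanish and $X\mapsto d\ell_X$ is injective.

The classical limit of a quantum Airy structure is an Airy datum. Conversely, given a datum, choose Darboux coordinates centred at $\Omega$ whose momenta are the linear parts of the $\ell_i$. This gives tensors $A,B,C$, and $D^i=\frac12{\rm tr}\,B^i$ completes them to a quantum Airy structure [ABCO, Section 2.2]. It therefore suffices to study Airy data. A structure is *indecomposable* if its datum is not a product of two non-zero data.

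For a symplectic $\mathfrak g$-module $(W,\omega)$ of any dimension, the moment map is $\mu(w)(X)=\frac12\omega(Xw,w)$. It is additive on orthogonal direct sums, and it satisfies
$$
\mu(w)([X,Y])=\omega(Xw,Yw).\tag{1}
$$
For semisimple $\mathfrak g$ we identify $\mathfrak g^*$ with $\mathfrak g$. In this case the symplectic form on a given module is unique up to isomorphism.

**Definition 2.1.** A *regular zero* is a vector $w\in W$ with $\mu(w)=0$ and with stabiliser $\mathfrak g_w=0$.

The regular zeros form a smooth variety with tangent spaces $(\mathfrak gw)^\perp$. By (1), $\mathfrak gw$ is isotropic, so a regular zero can exist only if $\dim W\ge2\dim\mathfrak g$. If equality holds, a regular zero defines an Airy datum, as in [ABCO, Section 6.1].

Join two simple factors of a semisimple $\mathfrak g$ when both act non-trivially on some irreducible summand of $W$. A product decomposition would disconnect this graph, so a connected graph implies indecomposability [HR].

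## 3 Three constructions

The graphs of the modules in Section 1.3 are connected. It remains to check dimensions and to exhibit regular zeros.

Let $x,y$ be the standard basis of $\mathbb C^2$, and $e,h,f$ that of $\mathfrak{sl}_2$.

**Lemma 3.1.** *Every non-zero multiple of $e$ is the moment of a vector of $S^3\mathbb C^2$ with zero stabiliser.*

**Proof.** The elements $e,h,f$ send $x^2y$ to the independent vectors $x^3,x^2y,2xy^2$. Only the last one pairs non-trivially with $x^2y$. Hence $\mu(x^2y)$ is a non-zero multiple of $e$, and we can rescale. □

### 3.1 Type $A$

**Proposition 3.2.** *For $n\ge2$, the algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_n\oplus\mathfrak{sl}_{n+1}$ supports an indecomposable Airy structure.*

**Proof.** For the first module of Section 1.3, we have $\dim\mathfrak g=2n^2+2n+2=\frac12\dim W$. Write a point of the cotangent summand as
$$(x\otimes P_1+y\otimes P_2,\ x\otimes Q_1+y\otimes Q_2),$$
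with $P_i:\mathbb C^n\to\mathbb C^{n+1}$ and $Q_i:\mathbb C^{n+1}\to\mathbb C^n$. The duality pairing is ${\rm tr}(Q_2P_1-Q_1P_2)$.

Let $R_d$ be the space of binary forms of degree $d$ in $u,v$. Identify $\mathbb C^n=\mathbb C\oplus R_{n-2}$ and $\mathbb C^{n+1}=\mathbb C\oplus R_{n-1}$, and take
$$P_1=1\oplus u,\qquad P_2=0\oplus v,\qquad Q_1=1\oplus0,\qquad Q_2=0.$$
The products $Q_2P_1,Q_1P_2,P_1Q_2,P_2Q_1$ vanish, so the moments for $\mathfrak{sl}_n$ and $\mathfrak{sl}_{n+1}$ vanish. The moment for $\mathfrak{sl}_2$ is a non-zero multiple of $e$. We cancel it with a vector from Lemma 3.1.

An element of the stabiliser then has zero $\mathfrak{sl}_2$-component. Its other components $(X,Y)$ intertwine the $P_i$ and $Q_i$. They commute with the projectors $Q_1P_1$ and $P_1Q_1$, so $X=a\oplus X'$ and $Y=a\oplus Y'$.

We have $Y'(lp)=lX'(p)$ for every linear form $l$. Hence every evaluation functional on $R_{n-1}$ is an eigenvector of the transpose of $Y'$. These functionals form an irreducible variety spanning $R_{n-1}^*$. So $Y'$ is a scalar $b$, and then $X'=b$ too. The trace conditions $a+(n-1)b=a+nb=0$ give $a=b=0$. □

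### 3.2 Types $B$, $C$ and $D$

**Proposition 3.3.** *For $m\ge3$, the algebra $(\mathfrak{sp}_2\oplus\mathfrak{so}_3\oplus\cdots\oplus\mathfrak{sp}_{2m})\oplus\mathfrak{so}_m\oplus\mathfrak{so}_{m+1}$ supports an indecomposable Airy structure.*

**Proof.** On $V_j=\mathbb C[z]/(z^j)$, let $(p,q)$ be the coefficient of $z^{j-1}$ in $p(-z)q(z)$. This form is non-degenerate. It is symmetric for odd $j$ and skew for even $j$. For $j\le2m$, let $\mathfrak k_j$ be its isometry algebra.

The space $V_{2m+1}$ is the orthogonal sum of its odd and even polynomials. Let $\mathfrak k_{2m+1}=\mathfrak{so}_m\oplus\mathfrak{so}_{m+1}$ be the algebra of isometries preserving this decomposition. Put $\mathfrak g=\bigoplus_j\mathfrak k_j$ and $W=\bigoplus_{j=1}^{2m}{\rm Hom}(V_{j+1},V_j)$. Then
$$\dim\mathfrak g=\sum_{j=1}^{2m}\frac{j(j+1)}2-\big(1+3+\cdots+(2m-1)\big)+m^2=\tfrac12\dim W.$$

Up to non-zero constants, the moments of $\varphi:V_{j+1}\to V_j$ for the two full isometry algebras are $\varphi\varphi^*$ and $\varphi^*\varphi$. For the projection $\pi_j:V_{j+1}\to V_j$, both are multiplication by $-z$.

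Take $\Omega=(c_j\pi_j)_j$, choosing $c_j\ne0$ successively so that the two contributions to $\mathfrak k_j$ cancel for $2\le j\le2m$. There is no condition at $j=1$, since $\mathfrak k_1=0$. On $V_{2m+1}$, multiplication by $z$ reverses parity, so it is orthogonal to $\mathfrak k_{2m+1}$. Thus $\mu(\Omega)=0$.

Suppose $(X_j)$ stabilises $\Omega$. Then $X_{2m+1}$ commutes with $z$, so it is multiplication by a polynomial. This polynomial is odd because $X_{2m+1}$ is skew, and even because $X_{2m+1}$ preserves parity. Hence $X_{2m+1}=0$. The relations $X_j\pi_j=\pi_jX_{j+1}$ then give $X_j=0$ for all $j$. □

### 3.3 The case of $G_2$

**Proposition 3.4.** *The algebra $\mathfrak g_2\oplus\mathfrak{sp}_6\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2'$ supports an indecomposable Airy structure.*

**Proof.** Let $S=\mathbb C^6$ have symplectic basis $p_i,q_i$, and put $Q=\langle q_1,q_2,q_3\rangle$. Give $U=\mathfrak{sl}_2\oplus\mathfrak{sl}_2'$ the Killing form on the first summand and its negative on the second. The module
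$$W={\rm Hom}(S,\mathbb C^7)\oplus{\rm Hom}(S,U)\oplus S^3\mathbb C^2$$
has dimension $42+36+4=82=2\dim\mathfrak g$.

For a map $\varphi$ from $S$ to an orthogonal space, the $\mathfrak{sp}(S)$-moment is the pull-back of the quadratic form. The orthogonal moment is $\sum_i\varphi(p_i)\wedge\varphi(q_i)$. Both statements hold up to non-zero constants.

Under the maximal subalgebra $\mathfrak{sl}_3\subset\mathfrak g_2$, we have $\mathbb C^7=E\oplus\mathbb C\oplus E^*$ with $E$ isotropic. By maximality, the stabiliser of $E$ in $\mathfrak g_2$ is $\mathfrak{sl}_3$. Let $z_1,z_2,z_3$ be a basis of $E$. The vectors $a_1=e$, $a_2=h+h'$ and $a_3=e'$ span an isotropic subspace $I\subset U$. Define
$$\alpha(p_i)=z_i,\quad\alpha(q_i)=0;\qquad\gamma(q_i)=a_i,\quad\gamma(p_1)=a_2,\quad\gamma(p_2)=\gamma(p_3)=0.$$

Both moments of $\alpha$ vanish, as does the $\mathfrak{sp}(S)$-moment of $\gamma$. The $\mathfrak{so}(U)$-moment of $\gamma$ is a non-zero multiple of $e\wedge(h+h')$. It restricts to zero on $\mathfrak{sl}_2'$ and to a non-zero multiple of $e$ on $\mathfrak{sl}_2$. We cancel the latter with a vector from Lemma 3.1.

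Let $(Z,Y,X,X')$ stabilise the resulting zero of $\mu$. Then
$$X=0,\qquad Z\alpha=\alpha Y,\qquad X'\gamma=\gamma Y.$$
So $Z$ preserves $E$ and $Y$ preserves $Q$. Since $Z\in\mathfrak{sl}_3$, the trace of $Y$ vanishes on $S/Q\cong E$, and hence on the dual space $Q$. As $\gamma$ maps $Q$ isomorphically onto $I$, the element $X'$ preserves $I$ and has trace zero there.

On the other hand, $X'$ fixes the moment $e\wedge(h+h')$, so $X'=bh'$. Its trace on $I$ is $2b$, so $X'=0$. Thus $\gamma Y=0$, which gives $Y|_Q=0$. Since $Y\in\mathfrak{sp}(S)$, it follows that $Y(S)\subset Q\cap\ker\gamma=0$. Finally $Z|_E=0$, so $Z=0$. □

This proves (3)⇒(2) in Theorem 1.1.

## 4 Reduction to three modules

We denote irreducible modules by their dimensions in bold.

**Proposition 4.1.** *Suppose $\mathfrak s\in\{\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8\}$ is an ideal of a Lie algebra with an Airy datum. Then $\mathfrak s\ne\mathfrak e_8$, and the $\mathfrak s$-module in the following list has a regular zero:*
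$$(\mathfrak f_4,\mathbf{26}^{\oplus4}),\qquad(\mathfrak e_6,(\mathbf{27}\oplus\mathbf{27}^*)^{\oplus3}),\qquad(\mathfrak e_7,\mathbf{56}^{\oplus5}).\tag{2}$$

### 4.1 Enlarging the simple factor

Write $\mathfrak g=\mathfrak s\oplus\mathfrak h$, where $\mathfrak h$ is the centraliser of $\mathfrak s$. By Whitehead's lemma, $\mathfrak s$ fixes a point of $W$, which we take as the origin. The Hamiltonians of $\mathfrak s=[\mathfrak s,\mathfrak s]$ are then homogeneous quadratic. Those of $\mathfrak h$ are $\mathfrak s$-invariant and of degree at most $2$.

Let $V$ run over the non-trivial irreducible $\mathfrak s$-modules in $W$, taken up to isomorphism and duality. Set $\mathfrak a(V)=\mathfrak{so}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{sl}(V)$, according as $V$ is orthogonal, symplectic or not self-dual.

The algebra $\mathfrak a=\bigoplus_V\mathfrak a(V)$ contains $\mathfrak s$ diagonally, and acts on $W$ through the isotypic decomposition. By Schur's lemma, every $\mathfrak s$-invariant linear or bilinear form on $W$ is $\mathfrak a$-invariant. So $\mathfrak a$ preserves $\omega$ and commutes with $\mathfrak h$.

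Let $\xi\in\mathfrak a^*\cong\mathfrak a$ be the moment of $\Omega$, and $\mathfrak a_\xi$ its centraliser. Let $\mathfrak h\Omega$ be the span of the Hamiltonian vector fields of $\mathfrak h$ at $\Omega$. Put
$$\mathfrak m=\{X\in\mathfrak a:\ X\Omega\in\mathfrak h\Omega\}.$$

**Lemma 4.2.** *The space $\mathfrak m$ is a subalgebra of $\mathfrak a_\xi$. We have $\xi|_{\mathfrak s}=0$, $\ \mathfrak s\cap\mathfrak m=0$, and*
$$\dim\mathfrak a/\mathfrak m+\dim\mathfrak a_\xi/\mathfrak m\le2\dim\mathfrak s.\tag{3}$$

**Proof.** The space $\mathfrak m$ is the projection of the stabiliser of $\Omega$ in $\mathfrak a\oplus\mathfrak h$, so it is a subalgebra. The two assertions about $\mathfrak s$ follow from the definition of an Airy datum.

The space $M=(\mathfrak h\Omega)^\perp/\mathfrak h\Omega$ is symplectic of dimension $2\dim\mathfrak s$. The map $X\mapsto X\Omega$ embeds $\mathfrak a/\mathfrak m$ in $M$. By (1), we have $\mathfrak m\subset\mathfrak a_\xi$, and the radical of the image is $\mathfrak a_\xi/\mathfrak m$. This radical lies in the orthogonal complement of the image, which gives (3). □

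From now on $\mathfrak h$ plays no role.

### 4.2 Subalgebras of small codimension

**Lemma 4.3.** *Let $K$ be a connected semisimple group, and $\mathfrak m\subset\mathfrak k$ a subalgebra of codimension at most $b$. For a simple root $\alpha$, let $P_\alpha$ be the maximal parabolic subgroup omitting the root $-\alpha$. Let $\mathfrak l$ be generated by the root vectors $e_{\pm\alpha}$ with $\dim K/P_\alpha>b$. Then $\mathfrak m$ contains a conjugate of $\mathfrak l$.*

**Proof.** By Borel's fixed point theorem, the closure of $K\cdot\mathfrak m$ in the Grassmannian contains a subalgebra $\mathfrak m_0$ normalised by the Borel subalgebra $\mathfrak b$. Then $\mathfrak m_0+\mathfrak b$ is parabolic of codimension at most $b$. It therefore contains $e_{-\alpha}$ whenever $\dim K/P_\alpha>b$. Since $\mathfrak m_0$ is $\mathfrak b$-stable, it contains $e_{-\alpha}$ and then $e_\alpha$. Hence $\mathfrak l\subset\mathfrak m_0$.

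Choose a formal arc in the orbit closure with closed point $\mathfrak m_0$ and generic point in the orbit. It defines a subalgebra $\mathfrak M\subset\mathfrak k[[t]]$, free over $\mathbb C[[t]]$, with $\mathfrak M/t\mathfrak M=\mathfrak m_0$.

As $\mathfrak l$ is semisimple, $H^2(\mathfrak l,\mathfrak m_0)=0$. So the inclusion lifts, order by order, to a homomorphism $\mathfrak l\to\mathfrak M$. As $H^1(\mathfrak l,\mathfrak k)=0$, this lift is conjugate under $K(\mathbb C[[t]])$ to the constant inclusion. Thus the variety $\{g\in K:g\cdot\mathfrak l\subset\mathfrak m\}$ has a point over an algebraic closure of $\mathbb C((t))$. It is therefore non-empty. □

A *splitting* $V=N\oplus T$ is a direct sum decomposition, required to be orthogonal in the cases $\mathfrak{so}$ and $\mathfrak{sp}$. It gives a subalgebra $\mathfrak a(N)\subset\mathfrak a(V)$ of the same kind.

**Lemma 4.4.** *Let $V=N\oplus T$ be a splitting with $\dim N\ge5$, and let $\xi\in\mathfrak k=\mathfrak a(V)$. Let $\mathfrak m$ be a subalgebra with $\mathfrak a(N)\subset\mathfrak m\subset\mathfrak k_\xi$. Let $\kappa$ be the number of summands isomorphic to $N$ or $N^*$ in the $\mathfrak a(N)$-module $\mathfrak k/\mathfrak m\oplus\mathfrak k_\xi/\mathfrak m$.*

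*Then there is a symplectic $\mathfrak k$-module with $\kappa$ summands, each $V$ or $V^*$, containing a vector $w$ with $\mu(w)=\xi$ and $\mathfrak k_w\subset\mathfrak m$.*

**Proof.** *The cases $\mathfrak{so}$ and $\mathfrak{sp}$.* Identify $\mathfrak k$ with $\Lambda^2V$ or $S^2V$, and write the product as $u\cdot v$. The isotypic decomposition is $\mathfrak k=\mathfrak a(N)\oplus N\cdot T\oplus\mathfrak a(T)$. So $\mathfrak m\cap N\cdot T=N\cdot T_1$ for some subspace $T_1\subset T$.

For $u,u'\in N$ and $t,t'\in T_1$, we have
$$[u\cdot t,u'\cdot t']\equiv\pm(u,u')\,t\cdot t'\pmod{\mathfrak a(N)}.$$
Hence $\mathfrak m$ contains all products of two vectors of $N\oplus T_1$. These products span the annihilator in $\mathfrak k$ of $E=(N\oplus T_1)^\perp$.

Since $\xi$ commutes with $\mathfrak m$, it kills $N\oplus T_1$, so ${\rm im}\,\xi\subset E$. Put $d=\dim E$ and $r={\rm rk}\,\xi$. The multiplicity of $N$ is $d$ in $\mathfrak k/\mathfrak m$ and $d-r$ in $\mathfrak k_\xi/\mathfrak m$. Thus $\kappa=r+2(d-r)$.

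In a suitable basis of its image, $\xi=\sum_{i\le r/2}x_i\cdot y_i$ in the orthogonal case, and $\xi=\sum_{i\le r}x_i\cdot x_i$ in the symplectic case. After rescaling, this basis is a vector of $V^{\oplus r}$ with moment $\xi$. Complete it to a basis of $E$. For each new basis vector $z$, add the point $(z,0)\in T^*V$, whose moment is zero. This gives $w$.

*The case $\mathfrak{sl}$.* The $N$- and $N^*$-isotypic parts of $\mathfrak m$ are $N\otimes T_1$ and $T_2\otimes N^*$, with $T_1\subset T^*$ and $T_2\subset T$. Let $E\subset T$ and $E'\subset T^*$ be the annihilators of $T_1$ and $T_2$, of dimensions $d$ and $d'$. Taking brackets shows that $\mathfrak m$ contains all traceless elements of $(N\oplus T_2)\otimes(N^*\oplus T_1)$. Therefore
$$\mathfrak m\supset\{X\in\mathfrak k:\ XE=0,\ XE'=0\},\qquad(d+d')\dim N\le\dim\mathfrak k/\mathfrak m.\tag{4}$$

The element $\xi$ acts on $N$ by a scalar $\lambda$. Commutation with $\mathfrak m$ gives $\xi-\lambda\in E\otimes E'$. If $r$ is the rank of $\xi-\lambda$, the same count gives $\kappa=2(d+d'-r)$.

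Write $\xi-\lambda=\sum_{i\le r}x_i\otimes\eta_i$. Take the points $(x_i,\eta_i)\in T^*V$, and add points $(z,0)$ and $(0,\zeta)$ completing bases of $E$ and $E'$. After rescaling, this gives $w\in(T^*V)^{\oplus(d+d'-r)}$. □

### 4.3 Proof of Proposition 4.1

Let $\xi_V$ be the component of $\xi$ in $\mathfrak a(V)$, and put $\mathfrak m_V=\mathfrak m\cap\mathfrak a(V)$. Call $V$ *active* if $\mathfrak m_V\ne\mathfrak a(V)$. Since $\mathfrak s\cap\mathfrak m=0$, some $V$ is active.

Fix an active $V$, of dimension $n$. Let $\delta$ be the dimension of the adjoint orbit of $\xi_V$. By (3),
$$\delta+2\dim\big(\mathfrak a(V)_{\xi_V}/\mathfrak m_V\big)\le2\dim\mathfrak s.\tag{5}$$
For $\mathfrak{sl}_p$, $\mathfrak{so}_p$ and $\mathfrak{sp}_p$, the varieties $K/P_\alpha$ are Grassmannians of (isotropic) $j$-planes. Their dimensions are, respectively,
$$j(p-j),\qquad\tfrac12j(2p-3j-1),\qquad\tfrac12j(2p-3j+1).\tag{6}$$

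**Step 1: the possible $V$.** We have $n\ge26$. By Lemma 4.3 and (6), a proper subalgebra of $\mathfrak a(V)$ has codimension at least $n-2$. So (3) gives $n\le2\dim\mathfrak s+2$. Up to duality, $V$ is therefore $\mathbf{26}$, $\mathbf{27}$, $\mathbf{56}$ or the adjoint module. Indeed, the next dimensions for $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ are $273,351,912,3875$.

**Step 2: the rank of $\xi_V$.** Choose $\lambda$ minimising $r={\rm rk}(\xi_V-\lambda)$. The centraliser of $\xi_V$ in $\mathfrak{gl}(V)$ has dimension $\sum d_i^2$, where the $d_i$ are the column lengths of its Jordan diagrams. These sum to $n$, and the largest is $n-r$. Hence
$$\Delta:=n^2-\sum d_i^2\ge\max\{nr,\,2r(n-r)\}.$$
Let $o$ be the number of Jordan blocks of odd size with eigenvalue $0$. The standard centraliser formulas (see [CM, Section 6.1]) give, for $\mathfrak{sl}$, $\mathfrak{so}$ and $\mathfrak{sp}$ respectively,
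$$\delta=\Delta,\qquad\delta=\tfrac12(\Delta-n+o),\qquad\delta=\tfrac12(\Delta+n-o).$$
In all cases $\delta\ge n(r-1)/2$, so (5) forces $r<n/2$.

For $\mathfrak{so}$ and $\mathfrak{sp}$, the eigenspaces of $\pm\lambda$ have equal dimension. So $\lambda=0$, and then $o\ge n-2r$. For $\mathfrak{so}$, the rank $r$ is even. We obtain, respectively,
$$\delta\ge2r(n-r),\qquad\delta\ge r(n-r-1),\qquad\delta\ge r(n-r).\tag{7}$$

**Step 3: a large subalgebra of $\mathfrak m_V$.** There is a $\xi_V$-stable splitting $V=N_0\oplus T_0$ with $N_0\subset\ker(\xi_V-\lambda)$ and $\dim N_0=n-2r$. The algebra $\mathfrak a(N_0)$ centralises $\xi_V$. By (5), the codimension of $\mathfrak m\cap\mathfrak a(N_0)$ in $\mathfrak a(N_0)$ is at most $\dim\mathfrak s-\delta/2$.

The table lists all $r$ allowed by (5) and (7), with the resulting bound $b$ on this codimension. It also gives the integer $j_0$ such that (6), with $p=n-2r$, exceeds $b$ for all $j_0<j\le p/2$.

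| $V$ | $\mathfrak a(V)$ | $2\dim\mathfrak s$ | $r$ | $b$ | $j_0$ | $\min(n-2r-2j_0)$ |
|---|---|---|---|---|---|---|
| $\mathbf{26}$ | $\mathfrak{so}_{26}$ | 104 | 0, 2, 4 | 52, 29, 10 | 2, 1, 0 | 18 |
| $\mathbf{27}$ | $\mathfrak{sl}_{27}$ | 156 | 0, 1, 2, 3 | 78, 52, 28, 6 | 3, 2, 1, 0 | 21 |
| $\mathbf{56}$ | $\mathfrak{sp}_{56}$ | 266 | 0, …, 5 | 133, 105, 79, 53, 29, 5 | 2, 2, 1, 1, 0, 0 | 46 |
| adjoint | $\mathfrak{so}_n$ | $2n$ | 0, 2 | $n$, 3 | 1, 0 | $n-4$ |

Lemma 4.3, applied in $\mathfrak a(N_0)$, gives a splitting $V=N_V\oplus T_V$ with $\mathfrak a(N_V)\subset\mathfrak m_V$. Here $\dim N_V$ is at least the entry in the last column.

**Step 4: counting summands.** Let $\kappa_V$ be the integer of Lemma 4.4 for $(\xi_V,\mathfrak m_V)$. By that lemma, it is positive because $V$ is active, and it is even unless $V=\mathbf{56}$.

Decompose $\mathfrak a/\mathfrak m\oplus\mathfrak a_\xi/\mathfrak m$ under $\bigoplus_{V\text{ active}}\mathfrak a(N_V)$. The $N_V$- and $N_V^*$-isotypic parts of $\mathfrak a$ lie in $\mathfrak a(V)$. So (3) gives
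$$\sum_{V\text{ active}}\kappa_V\dim N_V\le2\dim\mathfrak s.$$
An active adjoint module contributes at least $2\dim\mathfrak s-8$, and any other active module at least $18$. Hence exactly one $V$ is active. In the four rows of the table, we get $\kappa_V\le4,6,5,2$ respectively.

All other ideals of $\mathfrak a$ lie in $\mathfrak m\subset\mathfrak a_\xi$, so $\xi$ vanishes on them. Since $\xi|_{\mathfrak s}=0$ and $\mathfrak s\cap\mathfrak m=0$, the vector $w$ of Lemma 4.4 is a regular zero for $\mathfrak s$.

If $V$ is adjoint, then $w=(x,y)\in\mathfrak s\oplus\mathfrak s$ with $[x,y]=0$. Both $x$ and $y$ stabilise $w$, so $w=0$, which is not regular. In the other cases, appending zero components to $w$ gives a regular zero in (2). □

## 5 Excluding the three modules

**Proposition 5.1.** *None of the modules (2) has a regular zero.*

We show that a regular zero would descend to smaller and smaller subalgebras containing $\mathfrak{so}_8$.

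### 5.1 Slices

**Lemma 5.2.** *Let $G$ be reductive, and let $(y,\eta,w)$ be a regular zero of a symplectic module $W=T^*Y\oplus W_0$. Let $y_0$ lie in the closed orbit in $\overline{Gy}$, and put $G'=G_{y_0}$.*

*Then $G'$ is reductive, and $\mathfrak g'$ contains a conjugate of the stabiliser of a generic point of $Y$. Moreover, there is a symplectic $G'$-module $W'$ with a regular zero such that*
$$W|_{G'}\cong W'\oplus(\mathfrak g/\mathfrak g')^{\oplus2}.\tag{8}$$

**Proof.** Reductivity is Matsushima's theorem. Choose a $G'$-stable complement $N$ to $\mathfrak gy_0$ in $Y$. Let $N^\circ$ be the open set of $\nu\in N$ with $\mathfrak g(y_0+\nu)+N=Y$.

For $\nu\in N^\circ$, the surjection $\mathfrak g\to Y/N$, $X\mapsto X(y_0+\nu)$, has kernel $\mathfrak g'$ for dimension reasons. So the stabiliser of $y_0+\nu$ lies in $\mathfrak g'$. The set $G(y_0+N^\circ)$ is open, which proves the assertion on generic stabilisers. This set is also $G$-stable and contains $y_0$, so it contains $y$. We may thus assume $y=y_0+\nu$.

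Put $W'=T^*N\oplus W_0$. Then (8) holds, because $\mathfrak g/\mathfrak g'$ is self-dual. With $\mu_0$ the moment map of $W_0$, we have
$$\langle\eta,Xy\rangle+\mu_0(w)(X)=0\qquad(X\in\mathfrak g).$$
For $X\in\mathfrak g'$ we have $Xy=X\nu$, so $(\nu,\eta|_N,w)$ has zero moment.

Suppose $X\in\mathfrak g'$ fixes this point. Then $Xy=0$, $Xw=0$ and $(X\eta)|_N=0$. For $Z\in\mathfrak g$, equation (1) gives
$$\langle X\eta,Zy\rangle=-\langle\eta,[X,Z]y\rangle=\mu_0(w)([X,Z])=0.$$
As $\mathfrak gy+N=Y$, we get $X\eta=0$. Hence $X$ fixes $(y,\eta,w)$, and $X=0$. □

### 5.2 Admissible pairs

Fix the standard chain $\mathfrak d=\mathfrak{so}_8\subset\mathfrak f_4\subset\mathfrak e_6\subset\mathfrak e_7$, and put $\mathcal O=\mathbf 8_v\oplus\mathbf 8_s\oplus\mathbf 8_c$. Normalise the invariant form of $\mathfrak e_7$ so that coroots have square $2$. We use the following classical facts.

- Up to trivial summands, the $\mathfrak d$-modules $\mathbf{26},\mathbf{27},\mathbf{56}$ are $\mathcal O,\mathcal O,\mathcal O^{\oplus2}$. Likewise $\mathfrak f_4/\mathfrak d,\ \mathfrak e_6/\mathfrak d,\ \mathfrak e_7/\mathfrak d$ are $\mathcal O,\mathcal O^{\oplus2},\mathcal O^{\oplus4}$.
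- The subalgebra $\mathfrak d\subset\mathfrak e_7$ has Dynkin index $1$ and centraliser $\mathfrak{sl}_2^{\oplus3}$.
- Define the index of a module $R$ by ${\rm tr}_RX^2=I(R)(X,X)$. For $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7$, the smallest modules have indices $6,6,12$, and the adjoint modules have indices $18,24,36$. All other non-trivial irreducible modules have index above $100$.
- The generic stabiliser of $\mathfrak e_7$ on $\mathbf{56}$ is $\mathfrak e_6$. That of $\mathfrak e_6$ on $\mathbf{27}$ is $\mathfrak f_4$, and that of $\mathfrak f_4$ on $\mathbf{26}$ is $\mathfrak d$. By successive restriction, the generic stabilisers on $\mathbf{27}\oplus\mathbf{27}^*$ and $\mathbf{56}^{\oplus2}$ are also $\mathfrak d$.

For any homomorphism $\psi:\mathfrak{sl}_2\to\mathfrak e_7$, the element $\psi(h)$ is conjugate into the coroot lattice. Hence
$$(\psi(h),\psi(h))\in2\mathbb Z_{\ge0},\tag{9}$$
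and this number is positive if $\psi\neq0$.

**Definition 5.3.** Let $\mathfrak g$ be the Lie algebra of a connected reductive subgroup of the simply connected group $E_7$, with $\mathfrak d\subset\mathfrak g$. Let $W$ be a symplectic module for this subgroup, with no trivial summand. The pair $(\mathfrak g,W)$ is *admissible* if:

- (a) ${\rm tr}_WX^2-2\,{\rm tr}_{\mathfrak g}({\rm ad}X)^2=-12(X,X)$ for all $X\in\mathfrak g$;
- (b) $W|_{\mathfrak d}\cong(\mathcal O\oplus\mathfrak g/\mathfrak d)^{\oplus2}$ up to trivial summands;
- (c) $\mathfrak g=\mathfrak e_7$, or $\mathfrak g$ fixes a non-zero vector of $\mathbf{56}$.

The facts above show that the pairs (2) are admissible.

**Lemma 5.4.** *An admissible pair is isomorphic either to one of the pairs (2), or to*
$$\big(\mathfrak{so}_n,\ (\mathbb C^n)^{\oplus(2n-14)}\oplus\Sigma\big),\qquad8\le n\le11.$$
*In the second case $\mathfrak d$ is the standard $\mathfrak{so}_8$, and $\Sigma$ is a sum of spin or half-spin modules of total dimension $32$.*

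**Proof.** We first show that $\mathfrak g$ is simple. For a non-zero central cocharacter $X$, the left side of (a) would be non-negative and the right side negative. So $\mathfrak g$ is semisimple. Its rank is at most $7$, so $\mathfrak d$ lies in a single simple ideal. Any other simple ideal centralises $\mathfrak d$, so it is an $\mathfrak{sl}_2$. On its element $h$, the left side of (a) is at least $-16$, while the right side is at most $-24$ by (9). Hence there is no other ideal.

Suppose $\mathfrak g$ is exceptional. Then it is $\mathfrak f_4$, $\mathfrak e_6$ or $\mathfrak e_7$. It has index $1$ in $\mathfrak e_7$, since $\mathfrak d$ does. Condition (a) gives $I(W)=24,36,60$ respectively, and (b) excludes adjoint summands. As $W$ is self-dual, we obtain (2).

Suppose $\mathfrak g$ is classical. Its defining module has dimension at most $15$. Its restriction to $\mathfrak d$ is therefore one $8$-dimensional module plus trivial ones, which cannot be symplectic. The case $\mathfrak{sl}_8$ is excluded because the irreducible module $\mathfrak{sl}_8/\mathfrak d=\mathbf{35}$ does not occur in $\mathfrak e_7/\mathfrak d$. So $\mathfrak g=\mathfrak{so}_n$, with $\mathfrak d$ standard up to triality.

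An irreducible $\mathfrak{so}_n$-module with highest weight $(\lambda_1,\lambda_2,\dots)$ contains the $\mathfrak d$-module with highest weight $(\lambda_1,\dots,\lambda_4)$. By (b), the summands of $W$ are therefore vector and spin modules. Counting copies of $\mathbf 8_v,\mathbf 8_s,\mathbf 8_c$ gives the stated multiplicities. In particular $n\le12$, since $\dim\Sigma=32$.

The same count applied to $\mathbf{56}$ gives two vector modules and spin modules of total dimension $32$. For $n=12$ this leaves no fixed vector, contrary to (c). □

### 5.3 Proof of Proposition 5.1

Suppose some admissible pair $(\mathfrak g,W)$ has a regular zero, and choose one with $\dim\mathfrak g$ minimal. If $\mathfrak g$ is exceptional, Lemma 5.4 lets us assume that it is embedded in the standard way. We have $\mathfrak g\ne\mathfrak{so}_8$, since in that case $\dim W=48<2\dim\mathfrak g$.

For $\mathfrak g=\mathfrak e_7,\mathfrak e_6,\mathfrak f_4,\mathfrak{so}_n$, put respectively
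$$Y=\mathbf{56}^{\oplus2},\qquad\mathbf{27}\oplus\mathbf{27}^*,\qquad\mathbf{26},\qquad\mathbb C^n.$$
In each case $Y$ has a non-degenerate invariant quadratic form $q$, and its generic stabiliser contains a conjugate of $\mathfrak d$. We can write
$$W=(Y\otimes\mathbb C^2)\oplus W_0=T^*Y\oplus W_0.$$
An auxiliary group $SL_2$ acts on $\mathbb C^2$ and commutes with $\mathfrak g$. One of its Hamiltonians is $q(y)$.

*Case 1: $q(y)\ne0$ at some regular zero.* Apply Lemma 5.2. Since $q(y_0)=q(y)$, we have $y_0\ne0$, so $\mathfrak g'\ne\mathfrak g$. After conjugation, $\mathfrak d\subset\mathfrak g'$. Remove the trivial summands from $W'$; a regular zero remains. Conditions (a) and (b) for $(\mathfrak g',W')$ follow from (8). Condition (c) follows from $y_0\ne0$ if $\mathfrak g=\mathfrak e_7$, and is inherited otherwise. This contradicts minimality.

*Case 2: $q(y)=0$ at every regular zero.* The variety of regular zeros is $SL_2$-stable, so all Hamiltonians of $\mathfrak{sl}_2$ vanish on it. At a regular zero $\Omega$, their differentials vanish on $(\mathfrak g\Omega)^\perp$. This means that $\mathfrak{sl}_2\Omega\subset\mathfrak g\Omega$. The stabiliser of $\Omega$ in $\mathfrak{sl}_2\oplus\mathfrak g$ is therefore the graph of a homomorphism $\psi:\mathfrak{sl}_2\to\mathfrak g$.

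Put $u=h+\psi(h)$. Its Hamiltonian vanishes on the variety of regular zeros. Since $u\Omega=0$, its value at $\Omega+v$ is $\frac12\omega(uv,v)$. So this quadratic form vanishes on the tangent space $(\mathfrak g\Omega)^\perp$. By polarisation, $u$ acts as zero on $(\mathfrak g\Omega)^\perp/\mathfrak g\Omega$.

On $\mathfrak g\Omega\cong\mathfrak g$, the element $u$ acts by ${\rm ad}\,\psi(h)$. On $W/(\mathfrak g\Omega)^\perp$ it acts by the dual action. Hence
$$2\,{\rm tr}_{\mathfrak g}({\rm ad}\,\psi(h))^2={\rm tr}_Wu^2=2\dim Y+{\rm tr}_W\psi(h)^2.$$
By (a), this reads $\dim Y=6(\psi(h),\psi(h))$. By (9), $\dim Y$ is then divisible by $12$. But $\dim Y\in\{112,54,26,9,10,11\}$, a contradiction. □

Propositions 4.1 and 5.1 give (1)⇒(3). This completes the proof of Theorem 1.1.

## 6 Two complements

### 6.1 Levi factors

**Proposition 6.1.** *For every semisimple $\mathfrak s$, there is an $\mathfrak s$-module $Q$ such that $\mathfrak s\ltimes Q$, with $Q$ abelian, supports a quantum Airy structure.*

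**Proof.** Realise a group $S$ with Lie algebra $\mathfrak s$ as a closed subvariety of a matrix space $R$, on which it acts by left multiplication. Let $\iota$ be the identity matrix.

The conormal bundle of $S$ has a basis of invariant sections. By complete reducibility, these lift to invariant polynomials $\varphi_1,\dots,\varphi_c$, where $c=\dim R-\dim S$. They vanish on $S$ and have independent differentials at $\iota$. Let $k$ bound their degrees.

Put $V=\bigoplus_{j=1}^k{\rm Sym}^jR$, with points $z=(z_j)$. There are invariant affine functions $\tilde\varphi_i$ on $V$ with $\tilde\varphi_i(r,r^2,\dots,r^k)=\varphi_i(r)$, where powers are taken in the symmetric algebra. Let $Q$ be spanned by the $\tilde\varphi_i$ and by the components of $z_j-z_1z_{j-1}$ for $2\le j\le k$.

Then $Q$ is $S$-stable, has dimension $\dim V-\dim\mathfrak s$, and consists of polynomials of degree at most $2$. The listed generators vanish at $z^\circ=(\iota,\iota^2,\dots,\iota^k)$ and have independent differentials there.

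On $T^*V$, the functions in $Q$ and the functions $\langle\eta,Xz\rangle$, for $X\in\mathfrak s$, span $\mathfrak s\ltimes Q$. Since $\mathfrak s_{z^\circ}=0$, they form an Airy datum at $(z^\circ,0)$. □

### 6.2 Étale modules

A module $V_0$ for an algebraic group $G$ is *étale* if $\dim V_0=\dim G$ and $G$ has an open orbit. The group $GL_n$ acting on matrices is an example.

Burde, Globke and Minchenko [BGM] constructed étale modules for reductive groups with any prescribed orthogonal or symplectic factor. They excluded $F_4$ and $E_8$, even as factors of a Levi subgroup of an arbitrary group, and left the other exceptional types open.

**Theorem 6.2.** *A reductive group with an étale module has no exceptional simple factor. Hence the simple factors that occur are exactly the classical ones.*

**Proof.** Let $z^\circ$ lie in the open orbit. Then $(z^\circ,0)$ is a regular zero in $T^*V_0$. By Theorem 1.1, we need only consider $\mathfrak g=\mathfrak g_2\oplus\mathfrak h$.

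Let $\mathfrak a=\bigoplus\mathfrak{sl}(V)$, summed over the isomorphism classes of non-trivial irreducible $\mathfrak g_2$-modules in $V_0$. It acts on $V_0$ and commutes with $\mathfrak h$. The subalgebra $\mathfrak m=\{X\in\mathfrak a:Xz^\circ\in\mathfrak hz^\circ\}$ is a vector space complement to $\mathfrak g_2$ in $\mathfrak a$. Consequently, if $\mathfrak m$ preserves a flag in some $V$, then $G_2$ has an open orbit on the corresponding flag variety.

We use one consequence of Dynkin's classification [D]: a proper irreducible subalgebra of $\mathfrak{sl}_n$ has dimension at most $n(n+1)/2$. For $n=5,6,7,14$, its codimension is thus at least $9,14,20,90$.

Suppose $\mathfrak m_V=\mathfrak m\cap\mathfrak{sl}(V)$ is proper. Its codimension is at most $14$, so Lemma 4.3 gives $\dim V\le15$. Thus $V=\mathbf 7$ or $\mathbf{14}$. The projection of $\mathfrak m$ to $\mathfrak{sl}(V)$ has $\mathfrak m_V\neq0$ as an ideal. So the projection is proper, and hence reducible.

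For $V=\mathbf{14}$, this would give an open $G_2$-orbit on a Grassmannian of dimension at most $14$, hence on $\mathbb P(\mathfrak g_2)$. That is impossible, since $\mathfrak g_2$ has two independent invariants. Only $V=\mathbf 7$ remains, and so $\mathfrak{sl}_7=\mathfrak g_2\oplus\mathfrak m_{\mathbf 7}$.

Consider the dimensions of the composition factors of $\mathbb C^7$ under $\mathfrak m_{\mathbf 7}$. No subcollection of them sums to $3$. Otherwise, splitting a generic flag orthogonally would give a dominant equivariant rational map from the flag variety to ${\rm Gr}(3,7)$. This Grassmannian carries the non-constant $G_2$-invariant function
$$\phi(u,v,w)^2/\det{\rm Gram}(u,v,w),$$
where $\phi$ is the invariant $3$-form. This would contradict the existence of an open orbit.

The dimensions are therefore $(6,1)$, $(5,2)$ or $(5,1,1)$, in some order. The codimension of $\mathfrak m_{\mathbf 7}$ in the corresponding parabolic subalgebra is $8$, $4$ or $3$. So $\mathfrak m_{\mathbf 7}$ induces at least the special linear algebra on the largest composition factor. By Levi's theorem, it contains $\mathfrak{sl}(N)$ for a splitting with $\dim N=5$.

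Now (4) gives $d+d'\le2$. Since $\mathbf 7$ is self-dual, $\mathfrak g_2\cap\mathfrak m_{\mathbf 7}$ contains the stabiliser in $\mathfrak g_2$ of a pair of vectors. Pairs of vectors have three independent invariants, so this stabiliser has dimension at least $14-11=3$. This contradicts $\mathfrak g_2\cap\mathfrak m_{\mathbf 7}=0$. □

## 7 A list of problems

**Problem 7.1.** Classify the indecomposable Airy structures on semisimple Lie algebras. By Theorem 1.1, only classical factors and $\mathfrak g_2$ need be considered, and none of them can be discarded.

**Problem 7.2.** Can the Airy structure in Corollary 1.2 always be chosen indecomposable, with $\mathfrak h$ semisimple?

**Problem 7.3.** Compute the partition functions of the structures in Section 3. Do they have an enumerative meaning?
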